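\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\fs}{\mathfrak s}
\newcommand{\DD}{\mathbf D}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
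\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[An injectivity theorem for mixed Hodge modules]{An injectivity theorem for mixed Hodge modules\\ twisted by semi-positive line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32S35, 32Q15, 14F17 (secondary)}

\begin{abstract}
The injectivity theorem of Koll\'ar and Enoki is proved for the lowest Hodge piece of an arbitrary mixed Hodge module on a K\"ahler manifold, twisted by a semi-positive line bundle, and for its higher direct images under proper maps. Fujino's conjecture on log-canonical pairs and the injectivity theorem for variations of Hodge structure are special cases. The twisted cohomology is also shown to have a theory of weights: the weight spectral sequence degenerates at $E_2$ and, in the compact case, the weight filtration splits functorially.
\end{abstract}

\maketitle

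\section{Introduction}

On a projective manifold, multiplication by a section of a semi-ample line bundle is injective on the cohomology of the associated adjoint bundles. This is Koll\'ar's theorem \cite{Kol1}. Enoki \cite{Eno} found a proof by harmonic forms, which needs only a compact K\"ahler manifold and a semi-positive line bundle, and Takegoshi \cite{Tak} extended it to proper K\"ahler morphisms.

In algebraic geometry the theorem has grown in two directions. One allows a log-canonical (lc) boundary \cite{EV,Fuj11,Amb}. The other allows coefficients in a variation of Hodge structure \cite{Kol2,Sai91,WuL}. Both belong to Saito's theory of mixed Hodge modules, which applies because a cyclic cover turns a semi-ample twist into a local system.

A semi-positive line bundle has in general no such cover. The analytic proofs for lc pairs have therefore had to replace mixed Hodge theory by computations adapted to a normal crossing divisor. The purpose of this article is to show that the theory of weights itself survives a semi-positive twist, and that it gives the injectivity theorem for every mixed Hodge module.

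Readers familiar with the background can start from Section \ref{sec:main}.

\subsection{The conjectures of Fujino and Koll\'ar}

The following statement was conjectured by Fujino \cite[Conj.~2.21]{Fuj17}.

\begin{thm}[\cite{CP}, \cite{CCM1}]\label{thm:fujino}
Let $X$ be a connected compact K\"ahler manifold, $D$ a reduced divisor with simple normal crossings (snc) and $L$ a semi-positive line bundle. If a non-zero section $s$ of $L^{\otimes m}$, $m\geq1$, vanishes identically on no lc centre of $(X,D)$, then
\[
H^q(X,K_X\otimes D\otimes L)\xrightarrow{\ \otimes s\ }H^q(X,K_X\otimes D\otimes L^{\otimes(m+1)})
\]
is injective for all $q$.
\end{thm}

Matsumura \cite{Mat} settled the case of smooth $D$. Chan and Choi \cite{CC} reorganised the problem as an induction along the filtration by adjoint ideal sheaves, and allowed analytic singularities in the metrics when $D$ is smooth or $X$ is a surface. The general case is due to Cao--P\u aun \cite{CP} and to Chan--Choi--Matsumura \cite{CCM1}. A relative version is proved in \cite{CCM2}.

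In the other direction, Koll\'ar \cite{Kol2} conjectured that his theorems on $K_X$ hold for a certain sheaf attached to a polarised variation of Hodge structure. Saito \cite{Sai91} proved this by identifying the sheaf with the lowest Hodge piece of a pure Hodge module. Shentu and Zhao \cite{SZ1,SZ2} described the sheaf by $L^2$ conditions and brought it within the reach of the Enoki--Takegoshi method.

Thus the known analytic results concern either pure objects, or mixed objects with constant coefficients along an snc divisor.

\subsection{The main results and strategy of proof}\label{sec:main}

Let $M$ be a graded-polarisable mixed Hodge module on a complex manifold $X$, with underlying left $\cD_X$-module $\cM$, Hodge filtration $F_\bullet$ and weight filtration $W_\bullet$. Fix an integer $p$ such that $F_{p-1}\cM=0$, and put
\[
S(M):=K_X\otimes F_p\cM .
\]
The same $p$ is used for all subquotients of $M$. Each $M_k:=\gr^W_kM$ is a direct sum of pure Hodge modules $M_{k,Z}$ with strict support on irreducible analytic subsets $Z\subset X$.

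\begin{definition}
A \emph{centre} of $M$ is a subset $Z$ such that $S(M_{k,Z})\neq0$ for some $k$.
\end{definition}

\begin{thm}\label{thm:main}
Let $X$ be a K\"ahler manifold, $f\colon X\to Y$ a proper holomorphic map to a complex space, and $M$ as above. Let $L$ and $G$ be line bundles on $X$ with smooth metrics $e^{-\varphi_L}$ and $e^{-\varphi_G}$ such that
\[
\ddbar\varphi_L\geq0\quad\text{and}\quad \ddbar\varphi_G\leq C\,\ddbar\varphi_L
\]
for some constant $C>0$. If $s\in H^0(X,G)$ vanishes identically on no centre of $M$, then
\[
R^qf_*\bigl(S(M)\otimes L\bigr)\xrightarrow{\ \otimes s\ }R^qf_*\bigl(S(M)\otimes L\otimes G\bigr)
\]
is injective for all $q\geq0$.
\end{thm}

The statement is local on $Y$, so the K\"ahler form and the metrics need only exist locally over $Y$. When $Y$ is a point, it concerns the cohomology groups of a compact K\"ahler manifold.

The filtration $S(W_\bullet M)$ induces a \emph{weight filtration} on $R^qf_*(S(M)\otimes L)$ and a spectral sequence whose first page consists of the sheaves $R^qf_*(S(M_k)\otimes L)$.

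\begin{thm}\label{thm:weights}
Let $X$, $f$, $M$ and $(L,\varphi_L)$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The weight spectral sequence degenerates at $E_2$. Locally on $Y$, the sheaf $\gr^W_kR^qf_*(S(M)\otimes L)$ is isomorphic to a direct summand of $R^qf_*(S(M_k)\otimes L)$.
\item If $X$ is compact, the weight filtration of $H^q(X,S(M)\otimes L)$ has a splitting which depends only on $\varphi_L$ and is functorial in $M$. In particular, morphisms between mixed Hodge modules with $F_{p-1}=0$ induce strict maps on these groups.
\end{enumerate}
\end{thm}

For pure $M$, cohomology classes are represented by holomorphic forms which are parallel for the Chern connection of $L$. This goes back to \cite{Eno,Tak,SZ2}; see also \cite{WuX}. The problem is to control the extensions between the pure pieces. For an snc pair, Chan, Choi and Matsumura \cite{CCM1} do so by computing the adjoint of the connecting homomorphism on harmonic forms, and the present proof follows that idea. For a general $M$, however, there are no explicit residue maps, and the extensions may live on arbitrarily singular subvarieties.

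The new point is that the adjoint can be read off from the dual module $\DD M$. Duality shifts the Hodge filtration of $M_k$ by $k$. As a result, the lowest Hodge piece of $\DD M_k$ lifts \emph{uniquely} into $\DD M$, although $S(M_k)$ need not lift into $M$. Differentiating the lift of a parallel form of weight $k$ produces a holomorphic form of weight $k+1$, by an operator $R$ which is linear over $\cO_X$. Kashiwara's distribution-valued pairing between $M$ and $\DD M$ then gives a Stokes formula
\[
\pair{\dbar\alpha}{w}=\pm\pair{\alpha}{Rw}.
\]
So $R$ is adjoint to the connecting homomorphism, and it commutes with $s$. Both theorems follow from this. The $V$-filtration is used to show that the singularities contribute no boundary terms. No norm estimates for variations of mixed Hodge structure are needed.

\subsection{Special cases and consequences}

Let $D\subset X$ be a reduced snc divisor and $j\colon X\setminus D\to X$ the inclusion. The following descriptions are standard consequences of \cite{Sai90}.
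\begin{enumerate}
\item If $M$ is the direct image by $j$ of the constant Hodge module, then $S(M)=K_X\otimes D$, and the centres are $X$ and the lc centres of $(X,D)$. Theorem \ref{thm:main} then gives Theorem \ref{thm:fujino} and its relative version.
\item More generally, let $M$ be the direct image of an admissible variation of mixed Hodge structure on $X\setminus D$, and let $\overline E$ be the smallest non-zero Hodge subbundle of its Deligne extension with residues in $[0,1)$. Then $S(M)=K_X\otimes D\otimes\overline E$, and the centres are among $X$ and the lc centres.
\item If $g\colon X'\to X$ is a projective morphism and $(X',D')$ is an snc pair, then each $R^ig_*(K_{X'}\otimes D')$ is of the form $S(M)$.
\end{enumerate}
The other parts of Koll\'ar's package follow as usual.

\begin{cor}
Let $X$, $f$, $M$ and $L$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
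\item Every associated subvariety of $R^qf_*(S(M)\otimes L)$ is the image of a centre of $M$. In particular, if $Y$ is a smooth curve and no centre is mapped to a point, this sheaf is locally free.
\item If $Y$ is projective and $A$ is ample on $Y$, then
\[
H^i\bigl(Y,R^qf_*(S(M)\otimes L)\otimes A\bigr)=0\quad\text{for all } i>0 \text{ and } q\geq0 .
\]
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:lefschetz} below, $R^qf_*(S(M_{k,Z})\otimes L)$ is a torsion-free module on $f(Z)$. So (a) follows from Theorem \ref{thm:weights}(a).

For (b), write $\cF^q$ for the sheaf in question and use induction on $\dim f(\Supp M)$, the case of dimension $0$ being clear. Take $m\gg0$, so that all $\cF^q\otimes A^m$ are acyclic. Let $H$ be the pull-back to $X$ of a general member of $|A^m|$. It is smooth, non-characteristic for $M$, and contains no centre. Hence $S(M(*H))=S(M)\otimes H$. With $M':=M(*H)/M$, Theorem \ref{thm:main} gives exact sequences
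\[
0\to\cF^q\to\cF^q\otimes A^m\to R^qf_*(S(M')\otimes L)\otimes A\to0 .
\]
By induction, $H^i(Y,\cF^q)=0$ for $i\geq2$. The Leray spectral sequence then embeds $H^1(Y,\cF^q)$ in $H^{q+1}(X,S(M)\otimes L\otimes f^*A)$. This subspace is killed by the section defining $H$, because $H^1(Y,\cF^q\otimes A^m)=0$. It is therefore zero by Theorem \ref{thm:main}, applied over a point with $L\otimes f^*A$ in place of $L$.
\end{proof}

\subsection{Restrictions on the metrics and on the ambient space}

The potentials $\varphi_L$ and $\varphi_G$ are smooth throughout. The statements with multiplier ideal sheaves in \cite{CC} are therefore not contained in Theorem \ref{thm:main}, and no claim is made here for singular metrics. The support of $M$ is arbitrary, but it has to lie in a K\"ahler manifold locally over $Y$. The abstract snc spaces of \cite{CCM1,CCM2} are covered only when they admit such an embedding and the metrics extend.

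\subsection{Organisation of the article}

Section \ref{sec:prelim} states the results quoted from the theory of Hodge modules, introduces the pairing and treats the pure case. Section \ref{sec:outline} proves the two theorems in four steps, subject to three assertions which are justified in the remainder of Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic setup}\label{sec:setup}

Let $n=\dim X$, let $\omega$ be a K\"ahler form, and write $\varphi:=\varphi_L$. Set $c_r:=i^{r^2}$.

Since the assertions are local on $Y$, one may embed and shrink $Y$ and assume that $f=(f_1,\dots,f_m)$ is a proper map to a ball $Y\subset\mathbb C^m$. The case $m=0$ is allowed. One may also assume that only finitely many $M_{k,Z}$ are non-zero. The centres after shrinking are irreducible components of open subsets of the original ones, so the hypothesis on $s$ is preserved.

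Put
\[
\cA^q(M):=\cA_X^{0,q}\otimes_{\cO_X}S(M)\otimes L .
\]
Its sections are viewed as smooth $(n,q)$-forms with values in $F_p\cM\otimes L$. Smooth functions are flat over holomorphic ones \cite{Mal}, so $(\cA^\bullet(M),\dbar)$ is a fine resolution of $S(M)\otimes L$. The cohomology sheaves of $f_*\cA^\bullet(M)$ are thus the $R^qf_*(S(M)\otimes L)$, and $f_*\cA^q$ is exact on subquotients of $M$.

The connection of a left $\cD_X$-module is written $\nabla$. For a holomorphic form $w$ with values in such a module twisted by $L$, the expression
\[
\nabla_\varphi w:=\nabla w-\partial\varphi\wedge w
\]
does not depend on the local trivialisation of $L$.

\subsection{Mixed Hodge modules}

The following results are used. Hodge filtrations are indexed as for the associated right modules. Except where indicated, the references are \cite[\S\S3.2, 5.1--5.2]{Sai88} and \cite[\S\S2--3]{Sai90}.

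\begin{enumerate}[label=(H\arabic*),leftmargin=*,itemsep=1ex]
\item\label{H1} The underlying $\cD_X$-modules are regular holonomic. Morphisms are strict for $F$ and $W$. The duality functor $\DD$ is exact and reverses weights. If $M$ is pure of weight $k$, a polarisation identifies the module underlying $\DD M$ with $\cM$, in such a way that $F_{j+k}\DD M=F_j\cM$.

\item\label{H2} Let $M$ be pure with strict support $Z$ and $F_{p-1}\cM=0$. There is a nowhere dense analytic subset $P\subset Z$ such that $Z^\circ:=Z\setminus P$ is smooth and $M|_{X\setminus P}$ is the direct image of a polarised variation of Hodge structure $V$ on $Z^\circ$. No non-zero section of $\cM$ is supported in $P$. On $X\setminus P$ one has $S(M)=K_{Z^\circ}\otimes E$, where $E$ is either $0$ or the smallest non-zero Hodge subbundle of $V$. On $X$, the sheaf $S(M)$ consists of the holomorphic sections of $K_{Z^\circ}\otimes E$ which are $L^2$ for the Hodge metric near every point of $Z$ (\cite{Sai91} together with \cite{SZ1}; see also \cite{SY}).

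\item\label{H3} Let $g$ be a local holomorphic function, and let $\cM_g=\bigoplus_{j\geq0}\cM\otimes\partial_t^j\delta$ be the direct image of $\cM$ under the graph embedding $t=g$. Let $V^\bullet$ be the Kashiwara--Malgrange filtration, normalised so that $\partial_tt-a$ is nilpotent on $\gr^a_V$. The functors $M\mapsto F_j\gr^0_V\cM_g$ are exact. If $F_{p-1}\cM=0$, then
\[
F_p\cM\otimes\delta\subset V^0\cM_g .
\]
If moreover $M$ is pure with strict support $Z$, and $g$ vanishes identically on no local branch of $Z$, then $F_p\cM\otimes\delta\subset V^{>0}\cM_g$.

\item\label{H4} By Kashiwara's theorem \cite{Kas}, $\mathscr Hom_{\cD_X}(\cM,\mathfrak{Db}_X)$ is a regular holonomic module on the conjugate manifold, whose de Rham complex is the solution complex of $\cM$. Here $\mathfrak{Db}_X$ is the sheaf of distributions. The rational structure of $M$ and the Riemann--Hilbert correspondence identify this module with the conjugate of the module $\cN$ underlying $\DD M$. One obtains a non-degenerate sesquilinear pairing
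\[
\fs\colon\cM\times\cN\to\mathfrak{Db}_X,\qquad \fs(Qu,Q'e)=Q\overline{Q'}\,\fs(u,e)\quad(Q,Q'\in\cD_X),
\]
which is natural for morphisms of regular holonomic modules with rational structure.
\end{enumerate}

The wedge product extends $\fs$ to forms. Let $\alpha$ be a section of $f_*\cA^q(M)$ and $w$ an $(n-q,0)$-form with values in $\cN\otimes L$, both over an open subset of $Y$. Put
\[
\pair\alpha w:=f_*\bigl(\fs(\alpha,w)\,e^{-\varphi}\bigr).
\]
This is a current of top degree on that open subset.

Suppose that $w$ is holomorphic and that $df_j\wedge w=0$ for all $j$. Then, for $\alpha\in f_*\cA^{q-1}(M)$,
\begin{equation}\label{eq:stokes}
\pair{\dbar\alpha}{w}=(-1)^{n+q}\pair{\alpha}{\nabla_\varphi w}.
\end{equation}
Indeed, for a test function $\chi$ on $Y$, the current $\dbar\bigl((\chi\circ f)\,\fs(\alpha,w)e^{-\varphi}\bigr)$ has integral zero. The term containing $\dbar(\chi\circ f)$ vanishes, since it involves the forms $df_j\wedge w$.

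\subsection{Regularisation of the pairing}

The next lemma is a form of the classical continuation of Mellin transforms by functional equations; compare \cite{SS}. It holds for any pairing with the linearity in \ref{H4}.

\begin{lemma}\label{lem:mellin}
Let $u\in\cM$ and $e\in\cN$ be germs, and $g$ a germ of holomorphic function. Suppose that $u\otimes\delta\in V^{>0}\cM_g$ or $e\otimes\delta\in V^{>0}\cN_g$. Then the family of distributions $|g|^{2\lambda}\fs(u,e)$, defined for $\lambda\gg0$, extends analytically to $\lambda\geq0$, and its value at $\lambda=0$ is $\fs(u,e)$.

Consequently, if a finite sum of such distributions with smooth coefficients vanishes outside $\{g=0\}$, then it vanishes.
\end{lemma}

\begin{proof}
By symmetry assume $e\otimes\delta\in V^{>0}$. Write $\lambda$ also for the operator $-\partial_tt$. The hypothesis gives a functional equation $b(\lambda)(e\otimes\delta)=Q_1(\lambda)(ge\otimes\delta)$, with $Q_1\in\cD_X[\lambda]$ and with $b$ a real polynomial whose roots are negative. Since $t\lambda=(\lambda+1)t$, iteration gives, for each $r\geq1$,
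\begin{equation}\label{eq:functional}
B(\lambda)(e\otimes\delta)=Q(\lambda)(g^re\otimes\delta),\qquad B(\lambda)=\prod_{j=0}^{r-1}b(\lambda+j).
\end{equation}

Let $T=\fs(u,e)$ have order $\ell$ on a small neighbourhood, and take $r=\ell+2$. Outside $\{g=0\}$, equation \eqref{eq:functional} says that $B(\lambda)g^\lambda e=Q(\lambda)(g^{\lambda+r}e)$. Hence, for real $\lambda$,
\begin{equation}\label{eq:mellin}
B(\lambda)\,|g|^{2\lambda}T=\overline Q(\lambda)\bigl(|g|^{2\lambda}\bar g^{\,r}T\bigr)
\end{equation}
there. For $\lambda\gg0$, both sides are sums of derivatives of $T$ multiplied by functions which vanish to high order along $\{g=0\}$. So \eqref{eq:mellin} then holds on the whole neighbourhood. The function $|g|^{2\lambda}\bar g^{\,r}$ is of class $C^\ell$ and depends analytically on $\lambda>-\frac12$, and $B$ has no root in $[0,\infty)$. This gives the extension.

The $\cD_X$-linear map $\cN_g\to\cN_g/\partial_t\cN_g=\cN$ kills the image of $\lambda$. It turns \eqref{eq:functional} into $B(0)e=Q(0)(g^re)$. Thus $B(0)T=\overline Q(0)(\bar g^{\,r}T)$, which identifies the value at $0$.

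For the last assertion, a distribution supported in $\{g=0\}$ is killed by $|g|^{2\lambda}$ for $\lambda\gg0$.
\end{proof}

\subsection{Parallel forms and the hard Lefschetz theorem}\label{sec:pure}

In this section $M$ is pure and polarised, with strict support $Z$ of dimension $d$. The notation of \ref{H2} is used, and $\cN$ is identified with $\cM$. The wedge product of $E$-valued forms combined with the Hodge metric is written $\{\cdot,\cdot\}$.

Following Kebekus and Schnell \cite{KS}, consider the $\cO_X$-modules
\[
\cK^q(M):=\bigl\{w\in\Omega_X^{n-q}\otimes F_p\cM\ :\ \nabla w\in\Omega_X^{n-q+1}\otimes F_p\cM\bigr\}.
\]

\begin{lemma}\label{lem:K}
Sections $w$ of $\cK^q(M)$ correspond bijectively to holomorphic $E$-valued $(d-q)$-forms $v$ on $Z^\circ$ such that $\nabla v$ is $E$-valued, and $v$ and $\nabla v$ are $L^2$ for $\omega$ near every point of $Z$. The correspondence commutes with $\nabla$ and with left multiplication by holomorphic forms on $X$.
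\end{lemma}

\begin{proof}
Near a point of $Z^\circ$ take coordinates with $Z=\{x_1=\dots=x_c=0\}$, where $c=n-d$. Put $dx'=dx_1\wedge\dots\wedge dx_c$. There $\cM$ is freely generated over $V$ by the normal derivatives of a symbol $\delta_Z$, and $F_p\cM=E\delta_Z$.

Let $w\in\Omega^{n-q}_X\otimes F_p\cM$. For $j\le c$, the term of $\nabla w$ containing $\partial_j\delta_Z$ vanishes exactly when $dx_j\wedge w=0$. So all these terms vanish exactly when $w=v\wedge dx'\,\delta_Z$ for an $E$-valued form $v$ on $Z^\circ$, and then $\nabla w=\nabla v\wedge dx'\,\delta_Z$. This proves the lemma on $X\setminus P$.

In any coordinates near a point of $P$, the coefficients of $w$ are, up to sign, the top forms $dx_I\wedge v$ with $|I|=q$. By \ref{H2} they extend to sections of $S(M)$ if and only if $v$ is $L^2$. The same applies to $\nabla v$. Finally, $\nabla w$ agrees with the extension of $\nabla v$, since their difference is supported in $P$.
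\end{proof}

On $X\setminus P$, the pairing $\fs$ is a non-zero constant multiple of the flat Hermitian form of $V$, combined with integration over $Z^\circ$. This follows from naturality: locally the module is a constant vector space tensored with $\cD_X\delta_Z$, and the pairings on the latter are the multiples of integration over $Z$. On $E$, the flat Hermitian form is the Hodge metric up to sign.

For sections of $F_p\cM$ the resulting density is integrable near $P$, by \ref{H2}. Choose locally a function $g$ vanishing on $P$ but on no branch of $Z$. By \ref{H3}, Lemma \ref{lem:mellin} and dominated convergence, $\fs$ equals this density on all of $X$.

Hence there is a constant $\kappa\neq0$ such that, for $\alpha\in f_*\cA^q(M)$ and $w\in f_*(\cK^q(M)\otimes L)$,
\begin{equation}\label{eq:integral}
\pair\alpha w=(-1)^{cq}\kappa\,f_*\bigl(\{\alpha|_{Z^\circ},v\}\,e^{-\varphi}\bigr).
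\end{equation}
The sign comes from moving $dx'$ past $\bar v$. The formula persists when $w$ is replaced by a combination of such sections with smooth coefficients. If $df_j\wedge v=0$ for all $j$, then \eqref{eq:stokes} becomes
\begin{equation}\label{eq:stokesZ}
f_*\bigl(\{\dbar\alpha|_{Z^\circ},v\}e^{-\varphi}\bigr)=(-1)^{d+q}f_*\bigl(\{\alpha|_{Z^\circ},\nabla_\varphi v\}e^{-\varphi}\bigr)\qquad(\alpha\in f_*\cA^{q-1}(M)).
\end{equation}
Neither formula uses the positivity of $L$.

\begin{definition}
A section $w$ of $f_*(\cK^q(M)\otimes L)$ is \emph{parallel} for $\varphi$ if
\[
\nabla_\varphi v=0\quad\text{and}\quad df_j\wedge v=0\ \ (1\le j\le m)\qquad\text{on } Z^\circ .
\]
Parallel sections form an $\cO_Y$-module $\cP^q(M)$.
\end{definition}

Applying $\dbar$ to the first equation shows that a parallel form satisfies
\begin{equation}\label{eq:curv}
\partial\dbar\varphi\wedge v=0 .
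\end{equation}
With $r=d-q$, put
\[
h(w_1,w_2):=f_*\bigl(c_r\{v_1,v_2\}\wedge\omega^q\,e^{-\varphi}\bigr).
\]
This is a Hermitian form on $\cP^q(M)$ with values in measures, and $h(w,w)=0$ only if $w=0$. Since $f|_Z$ is generically a submersion onto $f(Z)$, these measures are absolutely continuous on $f(Z)$. For the same reason $\cP^q(M)$ is a torsion-free module on $f(Z)$.

Let $\Lambda w$ be the constant multiple of $\omega^q\wedge w$ for which $\pair{\Lambda w_1}{w_2}=h(w_1,w_2)$. It is a $\dbar$-closed section of $f_*\cA^q(M)$.

The next two statements adapt the arguments of \cite{Eno,Tak,SZ1,SZ2}. Proofs are included because this precise form is needed.

\begin{prop}\label{prop:lefschetz}
If $\ddbar\varphi\geq0$, then $\Lambda$ induces an isomorphism
\[
\cP^q(M)\xrightarrow{\ \sim\ }R^qf_*(S(M)\otimes L).
\]
\end{prop}

\begin{proof}
If $\Lambda w$ is exact, then $h(w,w)=0$ by \eqref{eq:stokesZ}. So the map is injective. For surjectivity one may assume $1\leq q\leq d$. Let $\alpha$ be a closed form over a neighbourhood of $y\in Y$. Take a ball $B'$ of radius $\varepsilon$ centred at $y$ and relatively compact in that neighbourhood. Put $X'=f^{-1}(B')$, $Z'=Z^\circ\cap X'$ and $\rho=|f-y|^2$.

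\emph{The $L^2$ complex.} Choose a quasi-plurisubharmonic function $\psi\leq-e$ near the closure of $X'$, smooth outside $P$ and with logarithmic poles along $P$. As in \cite[\S2.2]{CC}, use a bounded function of $\psi$ to complete the metric. Put
\[
\Phi=\frac1{\log(-\psi)}-\log(\varepsilon^2-\rho),\qquad \omega_1=a\omega+\ddbar\Phi .
\]
For a large constant $a$,
\[
\omega_1\geq\omega+\frac{i\partial\psi\wedge\dbar\psi}{\psi^2\log^2(-\psi)}+\frac{i\partial\rho\wedge\dbar\rho}{(\varepsilon^2-\rho)^2}.
\]
Thus $\omega_1$ is complete on $Z'$. Locally on $X'$, it has bounded potentials and $|\partial\Phi|_{\omega_1}$ is bounded.

Let $\cL^q$ be the fine sheaf on $X'$ of $E\otimes L$-valued $(d,q)$-forms on $Z'$ which are, together with their $\dbar$, locally $L^2$ for $\omega_1$. The bundle $E$ is Nakano semi-positive. Indeed, if $\theta$ is the Higgs field, Griffiths' curvature formula gives
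\begin{equation}\label{eq:griffiths}
c_r\{i\Theta_E\wedge v,v\}=c_{r+1}\{\theta\wedge v,\theta\wedge v\}
\end{equation}
for $(r,0)$-forms $v$. The intersection of $Z'$ with a small coordinate ball carries a complete K\"ahler metric. Adding a bounded potential of $\omega_1$ to the weight, the $L^2$ existence theorem \cite[Ch.~VIII, Thm.~6.1]{Dem} shows that $\cL^\bullet$ is exact in positive degrees. By \ref{H2} it resolves $S(M)\otimes L$. Restriction to $Z'$ is a map of resolutions $\cA^\bullet(M)\to\cL^\bullet$.

The image of $\dbar$ in the Fr\'echet complex $\cL^\bullet(X')$ is closed. To see this, recall that the \v Cech cohomology of a coherent sheaf on the holomorphically convex manifold $X'$ is Hausdorff (\cite{Pri}; see also \cite{CDM}). The \v Cech complex and $\cL^\bullet(X')$ both map continuously and quasi-isomorphically to the \v Cech double complex of $\cL^\bullet$. By the open mapping theorem, the induced maps on cohomology are homeomorphisms.

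\emph{The harmonic part.} The form $\alpha|_{Z'}$ is $L^2$ for $\omega$, hence for $\omega_1$. Let $u$ be its harmonic part for the metric $\omega_1$ and the weight $\varphi+\rho$. Then $\alpha|_{Z'}-u$ is a limit of exact forms, so it is exact in $\cL^\bullet(X')$.

Write $u=\omega_1^q\wedge v$, with $v$ of type $(r,0)$ and $r=d-q$. The Bochner--Kodaira--Nakano inequality holds on the complete manifold $Z'$. It shows that $v$ is holomorphic, that $v$ is killed by the $(1,0)$-part of the Chern connection, and that the curvature term vanishes. This term is the sum of the non-negative contributions of $\Theta_E$, $\varphi$ and $\rho$. By \eqref{eq:griffiths} and $\ddbar\rho=\sum_j i\,df_j\wedge d\bar f_j$, one gets $\theta\wedge v=0$ and $df_j\wedge v=0$. In particular $\partial\rho\wedge v=0$, and therefore $\nabla v=\partial\varphi\wedge v$.

Since $c_r\{v,v\}\wedge\omega^q\leq c_r\{v,v\}\wedge\omega_1^q$, both $v$ and $\nabla v$ are locally $L^2$ for $\omega$. By Lemma \ref{lem:K}, $v$ defines a section of $\cP^q(M)$ over $B'$. Finally,
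\[
u-a^q\omega^q\wedge v=\dbar\Bigl(-i\partial\Phi\wedge\sum_{j=0}^{q-1}\omega_1^j\wedge(a\omega)^{q-1-j}\wedge v\Bigr),
\]
and the form in brackets belongs to $\cL^{q-1}(X')$. So the class of $\alpha$ is in the image of $\Lambda$.
\end{proof}

\begin{prop}\label{prop:enoki}
Under the curvature assumptions of Theorem \ref{thm:main}, if $w$ is parallel for $\varphi$ and $s\in H^0(X,G)$, then $sw$ is parallel for $\varphi':=\varphi+\varphi_G$.
\end{prop}

\begin{proof}
Only the vanishing of $\eta:=\nabla_{\varphi'}(sv)$ has to be shown, and one may assume $q\geq1$. Apply \eqref{eq:stokesZ} for $(L\otimes G,\varphi')$ to $sw$ and $\alpha=\omega^{q-1}\wedge\nabla_{\varphi'}(sw)$. This $\alpha$ has values in $F_p\cM$ by the definition of $\cK^q$. Since $\dbar\eta=\partial\dbar\varphi'\wedge sv$, multiplication by $ic_r$ gives
\[
f_*\bigl(c_{r+1}\{\eta,\eta\}\wedge\omega^{q-1}e^{-\varphi'}\bigr)=f_*\bigl(\ddbar\varphi'\wedge c_r\{sv,sv\}\wedge\omega^{q-1}e^{-\varphi'}\bigr).
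\]
The right-hand side is non-positive, by $\ddbar\varphi'\leq(1+C)\,\ddbar\varphi$ and \eqref{eq:curv}. The left-hand side is a positive constant times the direct image of $|\eta|^2$. Hence $\eta=0$.
\end{proof}

For a pure module with several strict supports, $\cK^q$, $\cP^q$, $h$ and $\Lambda$ are defined summand by summand. By naturality, different summands are orthogonal for $\fs$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:weights}}\label{sec:proof}

\subsection{Outline of the proof}\label{sec:outline}

Fix polarisations of the $M_k$, and write $\cK^q_k:=\cK^q(M_k)$ and $\cP^q_k:=\cP^q(M_k)$. By Proposition \ref{prop:lefschetz}, the first differential of the weight spectral sequence is an $\cO_Y$-linear map of coherent sheaves
\[
d_1\colon\cP^{q-1}_{k+1}\to\cP^q_k .
\]

\medskip\noindent\textbf{Step I: Lifting to the dual module.}
Let $N_k:=\DD(M/W_{k-1}M)\subset\DD M$, with underlying module $\cN_k$. Then $N_{k+1}\subset N_k$ and $N_k/N_{k+1}=\DD M_k$. By naturality, $\fs$ vanishes on $W_{k-1}\cM\times\cN_k$, and on $W_k\cM\times\cN_k$ it factors through the pairing of $M_k$.

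Put
\[
T_k:=F_{p+k}\cN_k .
\]
It is shown in Section \ref{sec:step1} that $T_k$ maps isomorphically onto $F_{p+k}\DD M_k=F_p\cM_k$. So a section $w$ of $\cK^q_k$ may be regarded as a form with values in $T_k\subset\cN$. Moreover, its derivative in $\cN$ decomposes as
\begin{equation}\label{eq:R}
\nabla w=w'+Rw ,
\end{equation}
where $w'$ is the lift to $T_k$ of the derivative of $w$ in $\cM_k$, and
\[
R\colon\cK^q_k\to\cK^{q-1}_{k+1}
\]
is $\cO_X$-linear with $R\circ R=0$. In particular $R$ acts on forms twisted by any line bundle.

\medskip\noindent\textbf{Step II: The Stokes formula.}
It is shown in Section \ref{sec:step2} that, if $w$ is parallel for a smooth potential on any line bundle, then so is $Rw$, and
\begin{equation}\label{eq:key}
\pair{\dbar\alpha}{w}=(-1)^{n+q}\pair{\alpha}{Rw}\qquad\text{for all }\alpha\in f_*\cA^{q-1}(M).
\end{equation}
Here $\cA^\bullet$ and the pairing are formed with that line bundle and potential. It is essential that $\alpha$ may have any weight, not only weight at most $k+1$.

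\medskip\noindent\textbf{Step III: Hodge decomposition of the first page.}
Let $b\in\cP^{q-1}_{k+1}$ and lift $\Lambda b$ to $\beta\in f_*\cA^{q-1}(W_{k+1}M)$. Then $\dbar\beta$ lies in $f_*\cA^q(W_kM)$, and its image in $f_*\cA^q(M_k)$ represents $d_1b$. So \eqref{eq:key} gives
\begin{equation}\label{eq:adjoint}
h(d_1b,w)=(-1)^{n+q}\,h(b,Rw)\qquad(w\in\cP^q_k).
\end{equation}
From this it is deduced in Section \ref{sec:step3} that
\begin{equation}\label{eq:hodge}
\cP^q_k=\ker R\oplus\im d_1=\ker d_1\oplus\im R .
\end{equation}

\medskip\noindent\textbf{Step IV: Descent on the weight.}
Work with germs at a point of $Y$. Let $\alpha\in f_*\cA^q(W_kM)$ be closed, and suppose that $s\alpha=\dbar\gamma$ for a form $\gamma$ with values in $S(M)\otimes L\otimes G$.

By \eqref{eq:hodge}, the class of $\alpha$ in $\cP^q_k$ is $w+d_1b$ with $Rw=0$. Subtract from $\alpha$ the form $\dbar\beta$ of Step III, and then the $\dbar$ of a suitable section of $f_*\cA^{q-1}(W_kM)$. One may thus assume that the image of $\alpha$ in $f_*\cA^q(M_k)$ equals $\Lambda w$. The form $s\alpha$ is still exact.

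By Proposition \ref{prop:enoki}, $sw$ is parallel for $\varphi+\varphi_G$, and $R(sw)=sRw=0$. Hence \eqref{eq:key} for $L\otimes G$ gives $\pair{s\alpha}{sw}=0$. On the other hand, let $v_Z$ be the component of $w$ on $Z^\circ$. By \eqref{eq:integral},
\[
\pair{s\alpha}{sw}=\sum_Z f_*\Bigl(|s|^2e^{-\varphi_G}\,c_{\dim Z-q}\{v_Z,v_Z\}\wedge\omega^q\,e^{-\varphi}\Bigr).
\]
All terms are non-negative, and $s$ is non-zero almost everywhere on every centre. Therefore $w=0$, and $\alpha$ lies in $f_*\cA^q(W_{k-1}M)$.

Since the weight filtration is finite, repeating the argument shows that the original form $\alpha$ is exact. This proves Theorem \ref{thm:main}.

\medskip
Now take $G$ trivial and $s=1$. The argument shows that, if $\alpha\in f_*\cA^q(W_kM)$ is exact in $f_*\cA^\bullet(M)$, then its class in $\cP^q_k$ lies in $\im d_1$. So the higher differentials create no new boundaries, which means that they vanish. By \eqref{eq:hodge},
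\[
\gr^W_kR^qf_*(S(M)\otimes L)\cong\ker d_1/\im d_1\cong\ker d_1\cap\ker R ,
\]
and this is a direct summand of $\cP^q_k$. This proves Theorem \ref{thm:weights}(a).

Finally let $X$ be compact and take $Y$ to be a point. Let $H^q_k$ be the homology of the complex $(\cP^\bullet_\bullet,R)$ at $\cP^q_k$. By \eqref{eq:hodge} it is also isomorphic to $\ker d_1\cap\ker R$. By \eqref{eq:key} there is a pairing
\[
H^q(X,S(M)\otimes L)\times\bigoplus_kH^q_k\longrightarrow\mathbb C .
\]
It vanishes on $W_k\times H^q_l$ for $l>k$, and on $\gr^W_k\times H^q_k$ it is the positive definite form $h$. So it is perfect, and the grading by $k$ splits the weight filtration.

The spaces $\cP^q_k$ can be defined directly on $\DD M_k$. Then neither they, nor $R$, nor the pairing involve $\omega$ or the polarisations, and all three are natural in $M$. This proves Theorem \ref{thm:weights}(b).

\subsection{Justification for Step I}\label{sec:step1}

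By \ref{H1}, $F_{p+l-1}\DD M_l=0$ for every $l$. The weight graded pieces of $N_{k+1}$ are the $\DD M_l$ with $l\geq k+1$. Therefore
\begin{equation}\label{eq:vanish}
F_{p+k}\cN_{k+1}=0 .
\end{equation}
By strictness, $T_k\to F_{p+k}\DD M_k$ is then an isomorphism, and
\begin{equation}\label{eq:T}
T_k\cap\cN_{k+1}=0,\qquad F_{p+k+1}\cN_k\cap\cN_{k+1}=T_{k+1}.
\end{equation}

Let $w\in\cK^q_k$, lifted to $\Omega^{n-q}_X\otimes T_k$. Its derivative in $\cM_k$ has values in $F_p\cM_k$, so it has a lift $w'\in\Omega_X^{n-q+1}\otimes T_k$. The form $Rw:=\nabla w-w'$ has values in $F_{p+k+1}\cN_k$ and maps to zero in $\DD M_k$. By \eqref{eq:T} it has values in $T_{k+1}$.

For a holomorphic function $g$ one has $\nabla(gw)=g\nabla w+dg\wedge w$, and the last term has values in $T_k$. Hence $R(gw)=gRw$.

The form $\nabla w'$ also has values in $F_{p+k+1}\cN_k$. It maps to zero in $\DD M_k$, because $\nabla^2=0$ there. So $\nabla(Rw)=-\nabla w'$ has values in $T_{k+1}$. This says both that $Rw\in\cK^{q-1}_{k+1}$ and that $R(Rw)=0$.

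Finally, suppose $df_j\wedge w=0$. Then $df_j\wedge\nabla w=0$. Since $T_k\cap T_{k+1}=0$, it follows that
\begin{equation}\label{eq:dfR}
df_j\wedge Rw=0 .
\end{equation}

\subsection{Justification for Step II}\label{sec:step2}

Write $T_k=\bigoplus_ZT_{k,Z}$ according to strict support. Each $T_{k,Z}$ is an $\cO_Z$-module which is locally free on $Z^\circ$. The following lemma says that the pairing of $F_p\cM$ with $T_{k,Z}$ is computed pointwise on $Z^\circ$, whatever the weight of the first argument.

\begin{lemma}\label{lem:pointwise}
Let $u$ be a local section of $F_p\cM$. Let $e_1,\dots,e_l$ be local sections of $T_{k,Z}$ and $a_1,\dots,a_l$ smooth functions on $X$, such that $\sum_i\bar a_ie_i$ vanishes at every point of $Z^\circ$. Then $\sum_ia_i\,\fs(u,e_i)=0$.
\end{lemma}

\begin{proof}
Let $e$ be a local section of $T_{k,Z}$, and $g$ a holomorphic function vanishing on $Z$. Then $ge=0$. So $\bar g\,\fs(u,e)=0$, and $\fs(u,e)$ is supported in $Z$. By \ref{H3},
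\[
gu\otimes\delta=t(u\otimes\delta)\in V^1\cM_g .
\]
Lemma \ref{lem:mellin} therefore applies to $\fs(gu,e)$, which is supported in $\{g=0\}$. It gives $g\,\fs(u,e)=0$.

Near a point of $Z^\circ$, the distribution $\fs(u,e)$ is thus killed by the ideal of $Z$ and by its conjugate. Hence it is killed by every smooth function vanishing on $Z$. Expanding the $e_i$ in a local frame of $T_{k,Z}$, one sees that $\sum_ia_i\fs(u,e_i)$ is supported in $P=Z\setminus Z^\circ$.

Now choose a local holomorphic function $g$ which vanishes on $P$ but on no branch of $Z$. By Lemma \ref{lem:mellin}, it suffices to prove that $T_{k,Z}\otimes\delta\subset V^{>0}\cN_g$.

Let $N'\subset N_k$ be the preimage of $\DD M_{k,Z}$. Then $F_{p+k}\cN'=T_{k,Z}$ and $F_{p+k-1}\cN'=0$. So $T_{k,Z}\otimes\delta\subset V^0$ by \ref{H3}. Apply the exact functor $F_{p+k}\gr^0_V$ to
\[
0\to N_{k+1}\to N'\to\DD M_{k,Z}\to0 .
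\]
It vanishes on the first term by \eqref{eq:vanish}, and on the last term by \ref{H3}. So it vanishes on $N'$, which gives the required inclusion.
\end{proof}

Let $w$ be a parallel section of $f_*(\cK^q_k\otimes L)$. One may assume that it belongs to a single summand $M_{k,Z}$. No positivity of $\varphi$ is used in what follows.

The forms $df_j\wedge w$ vanish, since they vanish on $Z^\circ$ and $T_{k,Z}$ is torsion-free on $Z$. So \eqref{eq:stokes} applies to $w$, regarded as a form with values in $\cN\otimes L$. By \eqref{eq:R},
\[
\nabla_\varphi w=Rw+(w'-\partial\varphi\wedge w).
\]
The form in brackets has values in $T_{k,Z}$ with smooth coefficients. It vanishes at every point of $Z^\circ$, because $\nabla_\varphi v=0$. By Lemma \ref{lem:pointwise} it pairs to zero with every $\alpha\in f_*\cA^{q-1}(M)$. This proves \eqref{eq:key}.

It remains to see that $Rw$ is parallel. In view of \eqref{eq:dfR}, only the equation involving $\nabla_\varphi$ is needed, and one may assume $q\geq2$. Taking $\alpha=\dbar\beta$ in \eqref{eq:key} gives
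\[
\pair{\dbar\beta}{Rw}=0\qquad\text{for all }\beta\in f_*\cA^{q-2}(W_{k+1}M).
\]
This pairing factors through $M_{k+1}$. Let $v_1$ be the form on $Z_1^\circ$ corresponding to a component of $Rw$ in a summand $M_{k+1,Z_1}$. By \eqref{eq:integral} and \eqref{eq:stokesZ}, $\nabla_\varphi v_1$ is orthogonal to all compactly supported smooth forms of complementary type on $Z_1^\circ$ with values in $E\otimes L$. Since $\nabla_\varphi v_1$ itself has values in $E\otimes L$, it vanishes.

\subsection{Justification for Step III}\label{sec:step3}

When $Y$ is a point, \eqref{eq:hodge} is finite-dimensional linear algebra. In general it follows from the fact that a holomorphic family of Hermitian operators has constant eigenvalues.

\begin{lemma}\label{lem:spectral}
Let $\Delta$ be an $\cO_Y$-linear endomorphism of $\cP:=\cP^q_k$ such that
\[
h(\Delta w_1,w_2)=h(w_1,\Delta w_2)
\]
for all local sections. Then $\cP=\ker\Delta\oplus\im\Delta$.
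\end{lemma}

\begin{proof}
Group the summands of $\cP$ according to $\Sigma=f(Z)$, so that $\cP=\bigoplus_\Sigma\cP_\Sigma$. This decomposition is orthogonal for $h$. Each $\cP_\Sigma$ is coherent and torsion-free on the irreducible analytic set $\Sigma$, and the values of $h$ on it are absolutely continuous on $\Sigma$.

Let $w_1\in\cP_\Sigma$ and $w_2\in\cP_{\Sigma'}$ with $\Sigma\neq\Sigma'$. The measure $h(\Delta w_1,w_2)=h(w_1,\Delta w_2)$ is absolutely continuous both on $\Sigma'$ and on $\Sigma$, so it is zero. Taking for $w_2$ the $\Sigma'$-component of $\Delta w_1$ shows that $\Delta$ preserves each $\cP_\Sigma$.

Near a general point of $\Sigma$, the sheaf $\cP_\Sigma$ is locally free, and each eigenvalue of $\Delta$ is a holomorphic function $\mu$ with a non-zero holomorphic eigensection $w$. Symmetry gives $(\mu-\bar\mu)\,h(w,w)=0$. So $\mu$ is real on a set of positive measure, and is therefore constant.

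Thus the characteristic polynomial of $\Delta$ on $\cP_\Sigma$ has constant coefficients at general points. By torsion-freeness it annihilates $\Delta$ on all of $\cP_\Sigma$. Hence $\Delta$ is annihilated on $\cP$ by a non-zero polynomial with constant coefficients, and so $\cP=\ker\Delta^l\oplus\im\Delta^l$ for $l\gg0$.

If $\Delta^2w=0$, then $h(\Delta w,\Delta w)=h(\Delta^2w,w)=0$. Therefore $\ker\Delta^l=\ker\Delta$, and the lemma follows.
\end{proof}

Apply the lemma to $\Delta=(-1)^{n+q}d_1R$. By \eqref{eq:adjoint},
\[
h(\Delta w_1,w_2)=h(Rw_1,Rw_2).
\]
So $\Delta$ is symmetric and $\ker\Delta=\ker R$. Moreover $\im\Delta\subset\im d_1$, and $\im d_1$ is orthogonal to $\ker R$ by \eqref{eq:adjoint}. This gives the first decomposition in \eqref{eq:hodge}. The second follows in the same way from the operator $Rd_1$. The proofs of Theorems \ref{thm:main} and \ref{thm:weights} are complete. \qed

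\end{document}
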